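# A short proof that Nichols algebras over $M_{20}$ and $M_{21}$ are infinite-dimensional

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freyre, Graña and Vendramin proved that every nonzero Yetter–Drinfeld module over the Mathieu group $M_{20}$ or $M_{21}=\mathrm{PSL}_3(4)$ has an infinite-dimensional Nichols algebra. We give a proof that uses only the Leibniz rule and $3\times3$ matrices over $\mathbb F_4$. It exhibits an element $z$ of degree at most three and an operator that acts on the powers of $z$ as a nonzero multiple of $d/dz$.

## 1. Introduction

Let $\Bbbk$ be an algebraically closed field of characteristic zero and $G$ a finite group. A Yetter–Drinfeld module over $G$ is a $\Bbbk G$-module $V=\bigoplus_{g\in G}V_g$ with $h\cdot V_g=V_{hgh^{-1}}$. We write $\mathfrak B(V)$ for its Nichols algebra.

Following [FGV], we say that $g\in G$ is *of type B* if $\dim\mathfrak B(V)=\infty$ whenever $V_g\neq0$. The group $G$ is of type B if all its elements are. By the lifting method, $\Bbbk G$ is then the only finite-dimensional pointed Hopf algebra with group of group-likes $G$ [AFGV, Lemma 1.4].

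**Theorem A** ([FGV, Theorem 1.4]). *The Mathieu groups $M_{20}$ and $M_{21}=\mathrm{PSL}_3(4)$ are of type B.*

### Previous proofs

The proof in [FGV] treats the conjugacy classes one at a time. It uses GAP and the ATLAS to find real classes, power maps, five explicit configurations of permutations, and the fusion of classes from $M_{20}$ to $M_{21}$. It excludes the resulting diagonal braidings by Heckenberger's results on arithmetic root systems [H1, H2].

For $M_{21}$, far more general theorems are now known. Andruskiewitsch, Carnovale and García treated $\mathrm{PSL}_3(q)$ for all $q>2$ [ACG3, ACG7]. Andruskiewitsch and Carnovale [AC] extended this to all simple Chevalley groups other than $\mathrm{PSL}_2(q)$ with $q\equiv3\pmod 4$. These proofs use the rack criteria of types C, D and F, which rest on Weyl groupoids and on the Heckenberger–Vendramin classification in rank two.

For braidings of affine Cartan type, the classification tables can be replaced by the short argument of [AAH, Proposition 3.1]. That argument still needs PBW bases and reflections. Every earlier proof of Theorem A known to me depends on this structure theory.

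### What is new

The contribution is the proof, which is complete in Sections 2 and 3.

1. The structure theory is replaced by one identity, $D(z^N)=N\lambda z^{N-1}$, derived directly from the Leibniz rule. No root systems, reflections, PBW bases or classification results are used.
2. The computer calculations are replaced by three cases of linear algebra. No list of conjugacy classes is needed, and one diagonal matrix handles all elements of even order in both groups.
3. The conclusion is more explicit: *for every nonzero $V$ over either group, $\mathfrak B(V)$ contains a non-nilpotent homogeneous element of degree $1$, $2$ or $3$.*

Section 4 is not needed for Theorem A. It applies the same identity to $\mathrm{PGL}_2(q)$ and $\mathrm{PSL}_2(q)$, the subjects of the other two theorems of [FGV].

### Credit

The two criteria in Proposition 2 are known, and are reproved here from scratch. Part (a) is due to Andruskiewitsch and Zhang [AZ]. Part (b) is a variant of the commuting triples of [FGV, Lemma 2.3]; see also [F].

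Lemma 1 is suggested by the fact that a PBW generator with self-braiding $1$ has infinite height in characteristic zero [K]. The matrix identity in Case 2 of Section 3 is an instance of Burnside's classical observation on fixed-point-free automorphisms of order three. Neither fact is assumed below.

## 2. A non-nilpotent commutator

We use only two defining features of $\mathfrak B(V)$; see [AS, §2].

First, it is a graded algebra with $\Bbbk$ in degree $0$ and $V$ in degree $1$, and $G$ acts on it by graded algebra automorphisms.

Second, let $g\in G$ and let $f\in V^*$ vanish on $V_h$ for all $h\ne g$. Then $f$ extends to a linear operator $\partial$ of degree $-1$ on $\mathfrak B(V)$ with
$$
\partial(uv)=u\,\partial(v)+\partial(u)\,(g\cdot v). \tag{1}
$$
Namely, extend $f$ by zero in the other degrees and put $\partial=(\mathrm{id}\otimes f)\Delta$. Rule (1) follows from the multiplicativity of the braided coproduct $\Delta$.

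A *diagonal family* consists of distinct elements $g_1,\dots,g_m\in G$ and nonzero vectors $x_i\in V_{g_i}$ such that $g_i\cdot x_j=q_{ij}x_j$ for some scalars $q_{ij}$. Given such a family, put $\tilde q_{ij}=q_{ij}q_{ji}$. Choose operators $\partial_i$ satisfying (1) for $g_i$, with $\partial_i x_j=\delta_{ij}$. Define
$$
z_1=x_1,\qquad z_r=x_rz_{r-1}-(g_r\cdot z_{r-1})\,x_r\quad(2\le r\le m).
$$
Every monomial in $z_r$ contains each of $x_1,\dots,x_r$ exactly once. Hence $g_i\cdot z_r=q_{i1}\cdots q_{ir}\,z_r$.

**Lemma 1.** *Put $z=z_m$. Let $D$ be the operator that applies $\partial_1$ first and then $\partial_2,\dots,\partial_m$ in some order. Suppose that $\prod_{i,j}q_{ij}=1$ and that the scalar $\lambda=Dz$ is nonzero. Then*
$$
D(z^N)=N\lambda z^{N-1}\qquad(N\ge1).
$$
*Consequently $z$ is not nilpotent, and $\dim\mathfrak B(V)=\infty$.*

*Proof.* Let $j\ne1$. We have $\partial_jz_1=0$. If $\partial_jz_{r-1}=0$, then (1) gives
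$$
\partial_jz_r=\delta_{jr}\,(g_j\cdot z_{r-1}-g_r\cdot z_{r-1})=0.
$$
Thus $\partial_jz=0$.

Write $g_i\cdot z=\gamma_iz$, so that $\gamma_1\cdots\gamma_m=\prod_{i,j}q_{ij}=1$. By (1), for every $u$ and every $j\ne1$,
$$
\partial_1(z^N)=\sum_{a+b=N-1}\gamma_1^{\,b}\,z^a(\partial_1z)z^b,
\qquad
\partial_j(z^auz^b)=\gamma_j^{\,b}\,z^a(\partial_ju)z^b .
$$
Therefore
$$
D(z^N)=\sum_{a+b=N-1}(\gamma_1\cdots\gamma_m)^b\,z^a(Dz)z^b=N\lambda z^{N-1}.
$$
Since $\operatorname{char}\Bbbk=0$, all powers of $z$ are nonzero. They have distinct degrees, so they are linearly independent. ∎

Theorem A needs only $m\le3$. From $z_2=x_2x_1-q_{21}x_1x_2$ and $z_3=x_3z_2-q_{31}q_{32}z_2x_3$, rule (1) gives
$$
\partial_1z_2=(1-\tilde q_{12})\,x_2,\qquad
\partial_1z_3=(1-\tilde q_{12})\,(x_3x_2-q_{32}\tilde q_{13}\,x_2x_3).
$$
So for $m=1,2,3$ we may take $\lambda$ to be, respectively,
$$
\partial_1z_1=1,\qquad
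\partial_2\partial_1z_2=1-\tilde q_{12},\qquad
\partial_2\partial_3\partial_1z_3=q_{32}(1-\tilde q_{12})(1-\tilde q_{13}). \tag{2}
$$

**Proposition 2.** *Suppose that $V_g\ne0$ and that one of the following holds.*

(a) *The element $g$ is conjugate to $g^{-1}$ and does not act as $-1$ on $V_g$. The second condition is automatic if $g$ has odd order.*

(b) *There is $t\in G$ with $tg\neq gt$ such that $g$, $tgt^{-1}$, $t^2gt^{-2}$ commute pairwise and have product $1$.*

*Then $\mathfrak B(V)$ contains a non-nilpotent homogeneous element of degree $1$, $2$ or $3$. In particular, $\dim\mathfrak B(V)=\infty$.*

*Proof.* If $g$ fixes a nonzero vector of $V_g$, apply Lemma 1 with $m=1$. Assume from now on that it does not.

(a) Since $g$ acts diagonalizably, there is $0\neq x\in V_g$ with $g\cdot x=\zeta x$ and $\zeta\ne\pm1$. In particular $g\ne g^{-1}$. Choose $t$ with $tgt^{-1}=g^{-1}$. The vectors $x_1=x\in V_g$ and $x_2=t\cdot x\in V_{g^{-1}}$ form a diagonal family with
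$$
q_{11}=q_{22}=\zeta,\qquad q_{12}=q_{21}=\zeta^{-1}.
$$
Thus $\prod q_{ij}=1$ and $\tilde q_{12}=\zeta^{-2}\ne1$. Apply Lemma 1 and (2).

(b) Put $g_i=t^igt^{-i}$. Conjugating $g_0g_1g_2=1$ by $t$ gives $g_1g_2g_3=1$, so $g_3=g_0$. Hence $t$ permutes $g_1,g_2,g_3$ cyclically. They are distinct because $tg\ne gt$.

The $g_i$ commute and preserve $V_g$, so they have a common eigenvector $x\in V_g$. Write $g_i\cdot x=\chi_ix$, with indices modulo $3$. Then $\chi_0\chi_1\chi_2=1$ and $\chi_0\ne1$. For $j=1,2,3$ put $x_j=t^j\cdot x\in V_{g_j}$. We have
$$
g_i\cdot x_j=t^jg_{i-j}\cdot x=\chi_{i-j}\,x_j .
$$
This is a diagonal family with $\prod q_{ij}=(\chi_0\chi_1\chi_2)^3=1$ and $\tilde q_{12}=\tilde q_{13}=\chi_1\chi_2=\chi_0^{-1}\ne1$. Apply Lemma 1 and (2). ∎

## 3. Proof of Theorem A

We show that every element of either group satisfies (b), or has odd order and is conjugate to its inverse. Both properties are invariant under conjugation and pass from a subgroup to the whole group.

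The group $M_{21}=\mathrm{PSL}_3(4)$ acts transitively on the $21$ points of the projective plane over $\mathbb F_4$, and $M_{20}=2^4{:}A_5$ is the stabilizer of a point. Every nonzero scalar matrix lies in $\mathrm{SL}_3(4)$. Normalizing the top left entry therefore identifies
$$
M_{20}=\left\{\begin{pmatrix}1&v\\0&A\end{pmatrix}: v\in\mathbb F_4^2,\ A\in\mathrm{SL}_2(4)\right\}.
$$
Cases 1 and 2 treat an element $g$ of this form, working inside $M_{20}$. Every element of $M_{21}$ that fixes a point is conjugate to such an element, and Case 3 treats the rest.

**Case 1: $1$ is not an eigenvalue of $A$.** Conjugation by $\left(\begin{smallmatrix}1&w\\0&I\end{smallmatrix}\right)$ replaces $v$ by $v+w(A-I)$, so we may assume $v=0$.

The eigenvalues $\alpha,\alpha^{-1}$ of $A$ are distinct, since $\alpha\neq1$ and the characteristic is $2$. So $A$ is diagonalizable over $\mathbb F_{16}$ and has odd order. The matrix $A^{-1}$ has the same eigenvalues, so $A^{-1}=SAS^{-1}$ for some $S\in\mathrm{GL}_2(4)$. Every element of $\mathbb F_4$ is a square, so we can rescale $S$ to have determinant $1$. Thus $g$ has odd order and is conjugate to $g^{-1}$ in $M_{20}$.

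**Case 2: $1$ is an eigenvalue of $A$.** The identity is covered by (a), so let $g\neq 1$. After conjugating by an element of $\mathrm{SL}_2(4)$, we may assume $g=g(1)$, where
$$
g(s)=\begin{pmatrix}1&sa&s^2c\\0&1&sb\\0&0&1\end{pmatrix},\qquad (a,b,c)\neq(0,0,0).
$$
Write $\mathbb F_4=\{0,1,\omega,\omega^2\}$ and take $t=\operatorname{diag}(1,\omega^2,\omega)\in M_{20}$. Then $t\,g(s)\,t^{-1}=g(\omega s)$, and in particular $tg\ne gt$. The product
$$
g(r)g(s)=\begin{pmatrix}1&(r+s)a&(r^2+s^2)c+rs\,ab\\0&1&(r+s)b\\0&0&1\end{pmatrix}
$$
is symmetric in $r$ and $s$, so $g(1),g(\omega),g(\omega^2)$ commute. The entries of $g(1)g(\omega)g(\omega^2)$ above the diagonal are $a$, $b$ and $c+ab$, each multiplied by $1+\omega+\omega^2=0$. So this product is $1$, and (b) holds.

**Case 3: $g\in M_{21}$ fixes no point.** A lift $X\in\mathrm{SL}_3(4)$ of $g$ has no eigenvalue in $\mathbb F_4$, so its characteristic polynomial is irreducible. We may therefore identify $\mathbb F_4^3$ with $\mathbb F_{64}$ so that $X$ is multiplication by some $\alpha\notin\mathbb F_4$. Then $\alpha^{21}=\alpha\,\alpha^4\alpha^{16}=\det X=1$.

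The Frobenius map $y\mapsto y^4$ is $\mathbb F_4$-linear. It permutes a normal basis cyclically, so it has determinant $1$. Its image $t\in M_{21}$ satisfies $tgt^{-1}=g^4$. The elements $g,g^4,g^{16}$ commute and have product $g^{21}=1$.

If $g^4=g$, then $\alpha^3\in\mathbb F_4^\times$, so $\alpha^9=1=\alpha^{21}$. This gives $\alpha^3=1$, contradicting $\alpha\notin\mathbb F_4$. Hence (b) holds.

Proposition 2 now proves Theorem A, in the explicit form stated in the introduction. ∎

**Remark.** Cases 1 and 2 work over any finite field containing $\mathbb F_4$. Hence $\mathbb F_q^2\rtimes\mathrm{SL}_2(q)$ is of type B for every $q=4^e$ with $e\ge1$.

## 4. Complement: $\mathrm{PGL}_2(q)$ and $\mathrm{PSL}_2(q)$

We first extend (2) to larger families. The *graph* of a diagonal family joins two distinct indices $i,j$ when $\tilde q_{ij}\neq1$. The relation between connectedness of this graph and braided commutators is familiar; compare [WWZZ].

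**Lemma 3.** *If a diagonal family has a connected graph and $\prod_{i,j}q_{ij}=1$, then $\dim\mathfrak B(V)=\infty$.*

*Proof.* Number the vertices so that each $r>1$ is adjacent to a smaller one. By Lemma 1, it suffices to find, by induction on $r$, an ordering $j_1=1,j_2,\dots,j_r$ of $\{1,\dots,r\}$ with $\partial_{j_r}\cdots\partial_{j_1}z_r\ne0$. The case $r=1$ is clear.

Take such an ordering for $z_{r-1}$, and let $l$ be least with $\tilde q_{rj_l}\ne1$. Put
$$
u=\partial_{j_l}\cdots\partial_{j_1}z_{r-1},\qquad \gamma=q_{rj_{l+1}}\cdots q_{rj_{r-1}}.
$$
Each monomial of $u$ is a product of $x_{j_{l+1}},\dots,x_{j_{r-1}}$ in some order. Hence $g_r\cdot u=\gamma u$ and $\partial_ru=0$. By (1),
$$
\partial_{j_l}\cdots\partial_{j_1}z_r
=x_ru-\gamma\,\tilde q_{rj_1}\cdots\tilde q_{rj_l}\,ux_r
=x_ru-\gamma\,\tilde q_{rj_l}\,ux_r .
$$
Applying $\partial_r$ gives $\gamma(1-\tilde q_{rj_l})u$, a nonzero multiple of $u$. So inserting $r$ just after $j_l$ gives the required ordering. ∎

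**Proposition 4.** *Let $g,t\in G$, with $g$ of odd order. Suppose that the distinct conjugates of $g$ under $\langle t\rangle$ commute pairwise and have product $1$. Then $g$ is of type B.*

*Proof.* Let $V_g\ne0$, and index the conjugates as $g_i=t^igt^{-i}$ with $i\in\mathbb Z/n$. As in Proposition 2(b), a common eigenvector in $V_g$ gives a diagonal family with $q_{ij}=\chi_{i-j}$ and $\prod_i\chi_i=1$. Each $\chi_i$ has odd order.

Let $H\le\mathbb Z/n$ be generated by the $i$ with $\chi_i\chi_{-i}\ne1$. The subfamily indexed by $H$ has a connected graph, namely a Cayley graph of $H$.

For $i\notin H$ we have $\chi_i\chi_{-i}=1$. If also $i=-i$, this forces $\chi_i=1$. Thus $\prod_{i\notin H}\chi_i=1$, and so $\prod_{i\in H}\chi_i=1$. It follows that $\prod_{i,j\in H}q_{ij}=1$, and Lemma 3 applies. ∎

**Theorem B.** *Let $q$ be odd, let $G$ be $\mathrm{PGL}_2(q)$ or $\mathrm{PSL}_2(q)$, and let $g\in G$. If $G=\mathrm{PSL}_2(3)$, assume that $g$ does not have order $3$. Suppose that $V_g\ne0$ and $\dim\mathfrak B(V)<\infty$. Then $g$ acts as $-1$ on $V_g$, and so has even order. Moreover, $g$ is not an involution lying in $\mathrm{PSL}_2(q)$.*

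*Proof.* A non-scalar $X\in\mathrm{GL}_2(q)$ is similar to $(\det X)X^{-1}$, since both have the same trace and determinant. So every element of $\mathrm{PGL}_2(q)$ is conjugate to its inverse, and Proposition 2(a) gives the first assertion for this group.

Now let $G=\mathrm{PSL}_2(q)$ and let $X\in\mathrm{SL}_2(q)$ lift $g$. Suppose first that $X$ has distinct eigenvalues. Its centralizer in $\mathrm{GL}_2(q)$ is $\mathbb F_q^\times\times\mathbb F_q^\times$ or $\mathbb F_{q^2}^\times$, and the determinant maps this centralizer onto $\mathbb F_q^\times$. Every matrix similar to $X$ is therefore conjugate to it under $\mathrm{SL}_2(q)$. This includes $X^{-1}$, so Proposition 2(a) applies again.

Otherwise $X$ is conjugate in $\mathrm{SL}_2(q)$ to $\pm u(a)$, where $u(a)=\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)$. Proposition 2(a) excludes $a=0$. If $a\neq0$, then $q>3$ by hypothesis, and we can choose $\mu\in\mathbb F_q^\times$ with $\mu^2\ne1$. The conjugates of $u(a)$ by powers of $\operatorname{diag}(\mu,\mu^{-1})$ are the $u(as)$ with $s\in\langle\mu^2\rangle$. They commute, and their product is $1$ because $\sum s=0$. Proposition 4 excludes this case too.

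Finally, an involution of $\mathrm{PSL}_2(q)$ lifts to a matrix with characteristic polynomial $T^2+1$. By the above, we may take this matrix to be $\mathbf i=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Choose $a,b\in\mathbb F_q$ with $a^2+b^2=-1$, and put $\mathbf j=\left(\begin{smallmatrix}a&b\\b&-a\end{smallmatrix}\right)$ and $\mathbf k=\mathbf{ij}$. These matrices satisfy the quaternion relations, so their images in $\mathrm{PSL}_2(q)$ are distinct, commute and have product $1$. The matrix $\frac12(1+\mathbf i+\mathbf j+\mathbf k)$ has determinant $1$ and permutes them cyclically by conjugation. Proposition 2(b) now excludes these involutions in both groups. ∎

Theorem B gives Theorems 1.5 and 1.6 of [FGV], as detailed in their Propositions 4.1–4.4 and 5.1–5.4, apart from the elements of order $3$ in $\mathrm{PSL}_2(3)\cong A_4$. Indeed, the classes asserted there to be of type B consist of elements of odd order or of involutions of $\mathrm{PSL}_2(q)$. The conditions on the other classes all say that $g$ acts as $-1$. For $q\equiv3\pmod4$, the labels $\mathcal C_4$ and $\mathcal C_6$ in their Theorem 1.6 should be interchanged, to agree with their Propositions 4.3 and 4.4.

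An element of order $3$ in $A_4$ commutes with none of its other conjugates, so neither our method nor that of [FGV] reaches it. That case belongs to the classification over solvable groups in [AHV], and plays no role in Theorem A.

## References

[AAH] N. Andruskiewitsch, I. Angiono, I. Heckenberger, *On finite GK-dimensional Nichols algebras of diagonal type*, arXiv:1803.08804.

[AC] N. Andruskiewitsch, G. Carnovale, *Hopf algebras over Chevalley groups*, arXiv:2603.12428.

[ACG3] N. Andruskiewitsch, G. Carnovale, G. A. García, *Finite-dimensional pointed Hopf algebras over finite simple groups of Lie type III. Semisimple classes in $\mathrm{PSL}_n(q)$*, arXiv:1506.06794.

[ACG7] N. Andruskiewitsch, G. Carnovale, G. A. García, *Finite-dimensional pointed Hopf algebras over finite simple groups of Lie type VII. Semisimple classes in $\mathrm{PSL}_n(q)$ and $\mathrm{PSp}_{2n}(q)$*, J. Algebra 639 (2024), 354–397.

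[AFGV] N. Andruskiewitsch, F. Fantino, M. Graña, L. Vendramin, *Finite-dimensional pointed Hopf algebras with alternating groups are trivial*, Ann. Mat. Pura Appl. 190 (2011), 225–245.

[AHV] N. Andruskiewitsch, I. Heckenberger, L. Vendramin, *Pointed Hopf algebras of odd dimension and Nichols algebras over solvable groups*, arXiv:2411.02304.

[AS] N. Andruskiewitsch, H.-J. Schneider, *Pointed Hopf algebras*, in New Directions in Hopf Algebras, MSRI Publ. 43 (2002), 1–68.

[AZ] N. Andruskiewitsch, S. Zhang, *On pointed Hopf algebras associated to some conjugacy classes in $S_n$*, Proc. Amer. Math. Soc. 135 (2007), 2723–2731.

[F] F. Fantino, *On pointed Hopf algebras associated with the Mathieu simple groups*, arXiv:0711.3142.

[FGV] S. Freyre, M. Graña, L. Vendramin, *On Nichols algebras over $\mathrm{PGL}(2,q)$ and $\mathrm{PSL}(2,q)$*, arXiv:0802.2567.

[H1] I. Heckenberger, *The Weyl groupoid of a Nichols algebra of diagonal type*, Invent. Math. 164 (2006), 175–188.

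[H2] I. Heckenberger, *Classification of arithmetic root systems*, Adv. Math. 220 (2009), 59–124.

[K] V. K. Kharchenko, *A quantum analog of the Poincaré–Birkhoff–Witt theorem*, Algebra and Logic 38 (1999), 259–276.

[WWZZ] W. Wu, J. Wang, S. Zhang, Y.-Z. Zhang, *Structures of Nichols (braided) Lie algebras of diagonal type*, arXiv:1704.06810.
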